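\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Lf}{\text{\rm\pounds}}
\newcommand{\dens}{\overline{\mathrm{dens}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title{\uppercase{On the irrationality of almost all finite Dirichlet $L$-values}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
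Kaneko and Zagier expect that the finite zeta value $(B_{p-k}/k \bmod p)_p$ is non-zero for every odd $k\geq 3$, and Bachmann has recently proved this for $k=3$. In this paper, we treat the twists of these values by Dirichlet characters. For every weight $k$, we prove that the twist is non-zero, and even irrational, for $100\%$ of the primitive characters of the appropriate parity. We prove the same for finite multiple $L$-values of every index. As applications, for almost all $N$, we determine asymptotically the dimension of the $\Q$-vector space spanned by the values of a finite multiple polylogarithm at the primitive $N$-th roots of unity, and we obtain non-Wieferich primes for a group of cyclotomic numbers of almost full rank.
\end{abstract}

\maketitle

\section{Introduction}

The first results on finite multiple zeta values and finite polylogarithms were identities. Kaneko and Zagier \cite{KZ} placed these identities in a ring in which it also makes sense to ask whether a value is non-zero or irrational. For a commutative ring $R$, we put
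\[
\A_R:=\Biggl(\prod_p R/pR\Biggr)\Bigg/\Biggl(\bigoplus_p R/pR\Biggr),\qquad \A:=\A_{\Z},
\]
where the product and the sum are taken over the primes. If $R$ is the ring of integers of a number field $E$, then $E$ is diagonally embedded in $\A_R$. We call an element of $\A_R$ {\em irrational} if it does not belong to $E$. An {\em index} is a non-empty tuple $\Bbbk=(k_1,\dots,k_m)$ of positive integers, and its weight is $\wt(\Bbbk):=k_1+\cdots+k_m$.

\begin{definition}[Kaneko and Zagier \cite{KZ}, Sakugawa and Seki \cite{SS}]
{\em The finite zeta value} of weight $k\geq 2$ and {\em the finite multiple polylogarithm} (FMP) of index $\Bbbk$ are
\[
Z_{\A}(k):=\Bigl(\frac{B_{p-k}}{k}\bmod p\Bigr)_p\in\A,\qquad
\Lf_{\A,\Bbbk}(t):=(\Lf_{p,\Bbbk}(t))_p\in\A_{\Z[t]}.
\]
Here, $B_n$ is the Bernoulli number and
\[
\Lf_{p,\Bbbk}(t):=\sum_{p>n_1>\cdots>n_m>0}\frac{t^{n_1}}{n_1^{k_1}\cdots n_m^{k_m}}\in\F_p[t].
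\]
\end{definition}

Sakugawa and Seki used functional equations to express many special values of FMPs by the $Z_{\A}(k)$ and the Fermat quotient of $2$. At that time, none of these elements was known to be non-zero; for the Fermat quotient, Silverman \cite{Sil} had deduced this from the $abc$-conjecture. In 2026, Matsusaka \cite{Ma} proved that one of $Z_{\A}(3)$ and $Z_{\A}(5)$ is non-zero. Building on his method, Bachmann \cite{Ba} proved that $Z_{\A}(3)\neq 0$ and that there are infinitely many non-Wieferich primes. Ogarko \cite{Og} showed that more than one third of the primes are non-Wieferich, and Nishibuchi \cite{Ni} treated Wall--Sun--Sun primes. Each of these proofs concerns particular values of small weight and ends with a comparison of numerical constants.

We consider all weights at once and let a character vary.

\begin{definition}
Let $\chi$ be a primitive Dirichlet character of conductor $N>1$, $k$ a positive integer, and $\Bbbk$ an index. We define {\em the finite Dirichlet $L$-value} and {\em the finite multiple $L$-value} in $\A_{\Z[\chi]}$ by
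\begin{align*}
Z_{\A}(k,\chi)&:=\Bigl(\frac{B_{p-k,\chi}}{k}\bmod p\Bigr)_p,\\
L_{\A}(\Bbbk,\chi)&:=\Biggl(\sum_{p>n_1>\cdots>n_m>0}\frac{\chi(n_1)}{n_1^{k_1}\cdots n_m^{k_m}}\bmod p\Biggr)_p,
\end{align*}
where $B_{n,\chi}$ is the generalized Bernoulli number.
\end{definition}

The value $Z_{\A}(k,\chi)$ vanishes unless $\chi(-1)=(-1)^{k-1}$, just as $Z_{\A}(k)$ vanishes for even $k$. The number of primitive characters of conductor at most $X$ and of given parity has the order of magnitude $X^2$. We write $\dens(\cP)$ for the upper natural density of a set $\cP$ of primes among all primes. Our main result is the following.

\begin{theorem}[Main Theorem]\label{main}
Among the primitive Dirichlet characters $\chi$ of conductor at most $X$, all but $o(X^2)$ have the following property. Let $N$ be the conductor of $\chi$ and $W:=(\log N)^{1/5}$. Let $(z_p)_p$ be either
\begin{enumerate}
\item $Z_{\A}(k,\chi)$, where $k\leq W$ and $\chi(-1)=(-1)^{k-1}$, or
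\item a non-trivial $\Q$-linear combination of the $L_{\A}(\Bbbk,\chi)$ with $\wt(\Bbbk)\leq W$.
\end{enumerate}
Then, for every algebraic number $\alpha$, we have
\[
\dens\{p\mid z_p\equiv\alpha \pmod p\}\leq e^{-W}.
\]
In particular, $(z_p)_p$ is non-zero and irrational.
\end{theorem}

Thus, in every weight, the twisted form of the non-vanishing conjecture holds for $100\%$ of the characters. The exceptional characters are described by an explicit condition (Definition \ref{def good}).

The finite $L$-values are Fourier coefficients of values of FMPs at roots of unity. For these values, we obtain dimension bounds which are asymptotically exact. We write $\zeta^{\mathbf p}$ for $(\zeta^p)_p$.

\begin{theorem}\label{dimension}
Let $\varepsilon>0$. The following holds for all $N$ outside a set of density zero. Let $\zeta$ be a primitive $N$-th root of unity and $G:=(\Z/N\Z)^{\times}$. If $\wt(\Bbbk)$ and $k$ are at most $(\log N)^{1/5}$, then we have in $\A_{\Z[\zeta]}$
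\begin{align}
(1-\varepsilon)\varphi(N)&\leq\dim_{\Q}\sum_{g\in G}\Q\,\Lf_{\A,\Bbbk}(\zeta^g)\leq\varphi(N),\label{dim1}\\
\Bigl(\frac12-\varepsilon\Bigr)\varphi(N)&\leq\dim_{\Q}\sum_{g\in G}\Q\,\frac{\Lf_{\A,k}(\zeta^g)}{\zeta^{g\mathbf p}-1}\leq\frac12\varphi(N).\label{dim2}
\end{align}
\end{theorem}

The quotient in \eqref{dim2} is, up to sign, the normalization in which the finite polylogarithm is related to the $p$-adic polylogarithm (see \cite{Be}). For $k=1$, it is a Fermat quotient. Let $\sigma_p$ be the automorphism $\zeta\mapsto\zeta^p$ of $\Q(\zeta)$. We call $p$ {\em a Wieferich prime for} $u\in\Q(\zeta)^{\times}$ if $u^p\equiv\sigma_p(u)\pmod{p^2}$.

\begin{corollary}\label{wieferich}
Let $\varepsilon>0$. For all $N$ outside a set of density zero, the multiplicative group generated by the conjugates of $1-\zeta$, whose rank is at most $\varphi(N)/2$, has a free abelian subgroup $U$ of rank at least $(1/2-\varepsilon)\varphi(N)$ with the following property. For every $u\in U\setminus\{1\}$, the Wieferich primes for $u$ have upper density at most $\exp(-(\log N)^{1/5})$.
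\end{corollary}

\begin{remark}
Our method needs characters of large order. It says nothing about $Z_{\A}(k)$ itself or about quadratic characters, and it does not give transcendence. Congruences are taken modulo $p$, as in the definition of $\A_R$, so $z_p\not\equiv\alpha$ means that the congruence fails at one or more of the primes above $p$. The dimensions in Theorem \ref{dimension} are over $\Q$, not over $\Q(\zeta)$.
\end{remark}

The proof has three steps. First, Galois conjugation turns a congruence for one $L$-value into a short linear relation among values of FMPs, which holds at all primitive $N$-th roots of unity. Secondly, the box principle places many of the resulting points on a monomial curve whose degree is much smaller than their number. We move only in the direction of the largest prime factor of $N$; this allows us to treat a typical composite conductor, for which the relation has more than $\log N$ terms. Thirdly, we show that polynomial solutions modulo $p$ of a fixed unipotent differential equation can satisfy so many conditions only for few primes $p$.

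Several of the ideas come from earlier work. The first step follows the treatment of $L$-values modulo a fixed prime by Washington \cite{Wa1} and Sinnott \cite{Sin}. In the third step we use the principle, due in this subject to Matsusaka \cite{Ma}, that a non-singular matrix of small height cannot lose much rank modulo many primes. Our zero estimate is a form of Shidlovskii's lemma at several points (cf.\ \cite{BB}). For a single prime, Heath-Brown \cite{HB} used the differential equation of the finite logarithm to bound the number of points where it takes a given value.

This paper is organized as follows. In Section \ref{sec2}, we prove the theorem on differential equations. In Section \ref{sec3}, we apply it to short relations among values of FMPs. In Section \ref{sec4}, we attach short relations to almost all characters and prove the results stated above.

\section{Polynomial solutions of differential equations modulo $p$}\label{sec2}

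\subsection{Notation and statement}

A congruence modulo $p$ between algebraic numbers is understood in the integral closure of $\Z_{(p)}$ in $\overline{\Q}\subset\C$. Hence it is preserved by $\mathrm{Gal}(\overline{\Q}/\Q)$. We always discard the finitely many primes at which our fixed data cannot be reduced. By the prime number theorem,
\[
\dens(\cP)=\limsup_{K\to\infty}\frac1K\sum_{p\in\cP,\ p\leq K}\log p.
\]

Let $E$ be a number field, $\Sigma\subset E$ a finite set, and
\[
\Omega(x):=\sum_{s\in\Sigma}\frac{A_s}{x-s},
\]
where the $A_s\in M_{\rho}(E)$ are strictly lower triangular. Let $S\subset E\setminus\Sigma$ be a non-empty finite set of roots of unity. For $\xi\in S$, we use the local coordinate $z$ given by $x=\xi(1+z)$, and we define $\Psi_{\xi}(z)\in M_{\rho}(E[\![z]\!])$ by
\begin{equation}\label{Psi}
\Psi_{\xi}(0)=1,\qquad \frac{d}{dz}\Psi_{\xi}(z)=-\xi\,\Psi_{\xi}(z)\,\Omega(\xi(1+z)).
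\end{equation}
We put $\nabla Y:=Y'-\Omega Y$ for a column vector $Y(x)$. Then
\begin{equation}\label{Leibniz}
\frac{d}{dz}\bigl(\Psi_{\xi}(z)Y(x)\bigr)=\xi\,\Psi_{\xi}(z)(\nabla Y)(x).
\end{equation}
Let $H\geq0$ be a real number which satisfies the following condition.
\begin{itemize}
\item[(H)] For each large integer $T$, there is a positive integer $e_T$, with no prime factor greater than $T$, such that the coefficients of $1,z,\dots,z^{T-1}$ in the entries of $e_T\Psi_{\xi}(z)$ $(\xi\in S)$ are algebraic integers whose conjugates have absolute value at most $e^{HT+o(T)}$.
\end{itemize}

\begin{theorem}\label{DE}
Let $\delta>0$, and let $\mathbf r_{\xi}\in E^{\rho}$ $(\xi\in S)$ be row vectors. Let $\cP$ be a set of primes such that, for every $p\in\cP$ and every prime ideal $\fp\mid p$ of $E$, there is a column vector $Y_{\fp}\in(\mathcal O_E/\fp)[x]^{\rho}$ with the following properties:
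\begin{enumerate}
\item $\nabla Y_{\fp}=0$ and $\deg Y_{\fp}\leq\delta p$;
\item for every $\xi\in S$, the polynomial $\mathbf r_{\xi}Y_{\fp}(x)$ is non-zero and vanishes at $x=\xi$.
\end{enumerate}
Then we have
\[
\dens(\cP)\leq\frac{24\rho^2\delta\,(H+1+\log|S|)}{|S|}.
\]
\end{theorem}

The bound depends neither on the degree of $E$ nor on the vectors $\mathbf r_{\xi}$. Moreover, only one linear condition is imposed on $Y_{\fp}(\xi)$. We will give the proof in Subsection \ref{proof DE}.

\subsection{A zero estimate}

We call a subspace of $E^{\rho}$, or of a quotient on which the $A_s$ act, {\em invariant} if it is stable under every $A_s$.

\begin{lemma}\label{constant}
Let $V$ be the quotient of $E^{\rho}$ by an invariant subspace. Every $\nabla$-stable $E(x)$-subspace $\mathcal U$ of $V\otimes E(x)$ is of the form $U\otimes E(x)$ with an invariant subspace $U\subset V$.
\end{lemma}

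\begin{proof}
Let $r:=\dim\mathcal U\geq1$, and let $\omega\in(\bigwedge^rV)[x]$ be a generator of $\bigwedge^r\mathcal U$ whose coordinates are coprime. We let the $A_s$ act on $\bigwedge^rV$ as derivations. Each of them and their sum are nilpotent. We have $\omega'-\Omega\omega=\phi\,\omega$ with $\phi\in E(x)$.

Since $\omega$ vanishes nowhere, the finite poles of $\phi$ are at most simple and lie in $\Sigma$. The residue at $s$ is an eigenvalue of $-A_s$, so it is zero. Thus $\phi$ is a polynomial, and a comparison of degrees gives $\phi=0$. Now the leading terms at infinity show that $\deg\omega$ is an eigenvalue of $\sum_sA_s$. Hence $\omega$ is constant, and $\mathcal U=\{y\mid y\wedge\omega=0\}$ is of the form $U\otimes E(x)$. Taking residues in $\Omega U\subset\mathcal U$, we see that $U$ is invariant.
\end{proof}

For an invariant subspace $U\subset E^{\rho}$, we put $S(U):=\{\xi\in S\mid\mathbf r_{\xi}U=0\}$. We choose an invariant subspace $U_0$ of the largest dimension subject to
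\[
|S(U_0)|\geq\Bigl(1-\frac{\dim U_0}{2\rho}\Bigr)|S|.
\]
Such a subspace exists because the zero subspace satisfies the inequality. Put $S_0:=S(U_0)\neq\emptyset$ and $V:=E^{\rho}/U_0$. For $\xi\in S_0$, we regard $\mathbf r_{\xi}$ as a linear form on $V$. By the choice of $U_0$, every invariant subspace $U\subset V$ of dimension $r\geq1$ satisfies
\begin{equation}\label{many points}
\#\{\xi\in S_0\mid\mathbf r_{\xi}U\neq0\}>\frac{r|S|}{2\rho}.
\end{equation}
The coefficients of $\Psi_{\xi}$ lie in the algebra generated by $1$ and the $A_s$. Hence, for $\xi\in S_0$, the row vector $\mathbf R_{\xi}(z):=\mathbf r_{\xi}\Psi_{\xi}(z)$ also kills $U_0$ and defines a linear form on $V$.

\begin{lemma}\label{zero}
Let $T$ be a sufficiently large integer and $D:=\lfloor|S|T/(4\rho)\rfloor$. Then the linear map
\begin{align*}
M_T\colon\{Y\in V[x]\mid\deg Y\leq D\}&\longrightarrow\bigoplus_{\xi\in S_0}E[z]/(z^T),\\
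Y&\longmapsto\bigl(\mathbf R_{\xi}(z)Y(\xi(1+z))\bigr)_{\xi}
\end{align*}
is injective.
\end{lemma}

\begin{proof}
Suppose that $Y\neq0$ lies in the kernel. By Lemma \ref{constant}, the $E(x)$-span of $Y,\nabla Y,\nabla^2Y,\dots$ is $U\otimes E(x)$ with $U$ invariant. If $r:=\dim U$, then $Y,\dots,\nabla^{r-1}Y$ form a basis of this span. Let $J(x)$ be the $r\times r$ matrix of these vectors with respect to a basis of $U$. Then
\[
P(x):=\det J(x)\prod_{s\in\Sigma}(x-s)^{r(r-1)/2}
\]
is a non-zero polynomial of degree at most $rD+\rho^2|\Sigma|$.

Let $\xi\in S_0$. By \eqref{Leibniz}, we have $\mathbf R_{\xi}\nabla^jY\equiv0\pmod{z^{T-r}}$ for $0\leq j<r$. If $\mathbf r_{\xi}U\neq0$, then one of the coordinates of $\mathbf R_{\xi}|_U$ is a unit of $E[\![z]\!]$, and therefore $P$ vanishes at $\xi$ to order at least $T-r$. By \eqref{many points}, we obtain
\[
\frac{r|S|}{2\rho}(T-r)\leq\frac{r|S|}{4\rho}T+\rho^2|\Sigma|.
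\]
This is false for large $T$.
\end{proof}

\subsection{Proof of Theorem \ref{DE}}\label{proof DE}

We may assume that $\cP$ is infinite. Then $\mathbf r_{\xi}\neq0$ by (2), so $V\neq0$. We may also assume that the entries of $\mathbf r_{\xi}$ are algebraic integers. Put $H':=H+1+\log|S|$.

We choose a basis $(\mathbf v_l)$ of $V$ consisting of images of standard basis vectors, and we write $M_T$ as a matrix with respect to the bases $(x^i\mathbf v_l)$ and $(z^j)$. For $i\leq D$, we have
\[
\sum_{j<T}\binom ij\leq\sum_{j\leq T}\binom{|S|T}{j}\leq(e|S|)^T.
\]
Since $\xi$ is a root of unity, the condition (H) shows that the entries of $e_TM_T$ are algebraic integers whose conjugates have absolute value at most $e^{H'T+o(T)}$. By Lemma \ref{zero}, this matrix has a non-zero minor $\Delta$ which uses all the columns. Its size is at most $\rho(D+1)$. Hence every conjugate $\Delta'$ of $\Delta$ satisfies
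\begin{equation}\label{upper}
\log|\Delta'|\leq\rho DH'T+o(T^2).
\end{equation}

Put $K:=D/(2\delta)$. Let $p\in\cP$ satisfy $T<p\leq K$, and let $\fp\mid p$. Since $T$ is large, $p$ is unramified in $E$, and $\Psi_{\xi}\bmod z^T$ can be reduced modulo $\fp$. By \eqref{Leibniz} and (1), the derivative of $\Psi_{\xi}Y_{\fp}$ is zero modulo $z^{T-1}$. Since $p>T$, it follows from (2) that
\[
\mathbf R_{\xi}(z)Y_{\fp}(\xi(1+z))\equiv\mathbf r_{\xi}Y_{\fp}(\xi)=0\pmod{z^T}.
\]
Let $\overline Y_{\fp}$ be the image of $Y_{\fp}$ under the reduction of the projection $E^{\rho}\to V$. It is non-zero by (2), because $\mathbf r_{\xi}$ factors through $V$ for $\xi\in S_0$. The vectors $x^i\overline Y_{\fp}$ $(0\leq i\leq D/2)$ have degree at most $D$, are linearly independent, and lie in the kernel of $M_T\bmod\fp$. By the theory of elementary divisors, the $\fp$-adic valuation of $\Delta$ is at least $D/2$.

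This holds for every $\fp\mid p$. Taking the norm of $\Delta$ and using \eqref{upper}, we obtain
\[
\sum_{p\in\cP,\ T<p\leq K}\log p\leq2\rho H'T+o(T).
\]
The primes $p\leq T$ contribute at most $T+o(T)$. Hence the sum of $\log p$ over all $p\in\cP$ with $p\leq K$ is at most $(3\rho H'+o(1))T$. Since $K\sim|S|T/(8\rho\delta)$ and $T$ runs over all large integers, the theorem follows.\qed

\section{Short relations of finite multiple polylogarithms}\label{sec3}

\subsection{Statement}

Let $N\geq3$, let $\zeta$ be a primitive $N$-th root of unity, and put $G:=(\Z/N\Z)^{\times}$. We write an element of the group ring $\Q[G]$ as $c=\sum_gc(g)[g]$. Let $w$ be a positive integer. We consider families $\Phi=(\Phi_p)_p$ of the following two types:
\begin{itemize}
\item[(a)] $\Phi_p(t)=\sum_{\wt(\Bbbk)\leq w}a_{\Bbbk}\Lf_{p,\Bbbk}(t)$, where the $a_{\Bbbk}\in\Q$ are not all zero;
\item[(b)] $\Phi_p(t)=\Lf_{p,k}(t)/(t^p-1)$, where $1\leq k\leq w$.
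\end{itemize}
For the type (b), the substitution $n\mapsto p-n$ gives the inversion formula (cf.\ \cite{EG})
\begin{equation}\label{inversion}
\Phi_p(1/t)=(-1)^{k-1}\Phi_p(t).
\end{equation}
For $c\in\Q[G]$ and $\alpha\in\overline{\Q}$, we put
\[
\cP(\Phi,c,\alpha):=\Bigl\{p\Bigm|\sum_{g\in G}c(g)\Phi_p(\zeta^g)\equiv\alpha\pmod p\Bigr\}.
\]

\begin{theorem}\label{short}
Let $q$ be a prime which divides $N$ exactly once. Let $c\in\Q[G]$ be non-zero. Suppose that the support of $c$ has at most $n$ elements and meets at most $d$ residue classes modulo $q$. If $\Phi$ is of type {\rm(b)}, suppose also that $c(-g)=(-1)^{k-1}c(g)$ for all $g$. Then, for every $\alpha\in\overline{\Q}$, we have
\[
\dens\,\cP(\Phi,c,\alpha)\leq10^5\,5^w\,n^3\,q^{-1/d}\log N.
\]
\end{theorem}

\subsection{Differential equations of FMPs}

We put $\Lf_{p,\emptyset}:=1$ and $\wt(\emptyset):=0$. Let $\Bbbk=(k_1,\dots,k_m)$ and $\Bbbk':=(k_2,\dots,k_m)$. Termwise differentiation gives
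\[
\frac{d}{dt}\Lf_{p,\Bbbk}(t)=
\begin{cases}
\dfrac1t\,\Lf_{p,(k_1-1,k_2,\dots,k_m)}(t)&\text{if }k_1\geq2,\\[3mm]
\dfrac{\Lf_{p,\Bbbk'}(t)}{1-t}-\Bigl(\dfrac1t+\dfrac1{1-t}\Bigr)t^p\Lf_{p,\Bbbk'}(1)&\text{if }k_1=1.
\end{cases}
\]
In the second case, we have summed the geometric series over $n_1$. Let $\mathbf y_p(t)$ be the column vector whose entries are, first, the polynomials $t^p\Lf_{p,\Bbbk}(1)$ and then the polynomials $\Lf_{p,\Bbbk}(t)$ in order of increasing weight. Here, $\Bbbk$ runs over $\emptyset$ and the indices of weight at most $w$. This vector has $2^{w+1}$ entries of degree at most $p$, and it satisfies
\begin{equation}\label{KZ}
\mathbf y_p'(t)=\Bigl(\frac{C_0}{t}+\frac{C_1}{t-1}\Bigr)\mathbf y_p(t)
\end{equation}
with strictly lower triangular integer matrices $C_0$ and $C_1$ which do not depend on $p$. If we assign weight $0$ to the entries $t^p\Lf_{p,\Bbbk}(1)$, then the derivative of each entry involves only entries of smaller weight. Hence every product of $w+1$ factors from $\{C_0,C_1\}$ is zero. Note that the unknown sums $\Lf_{p,\Bbbk}(1)$ occur in the solution but not in the equation.

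\begin{lemma}\label{height}
Let $\eta$ be a primitive $N$-th root of unity, $v$ an integer with $|v|\leq N$, and $t(z):=\eta(1+z)^v$. Define $\Psi=\sum_j\Psi_jz^j$ by
\[
\Psi(0)=1,\qquad\Psi'=-\Psi B,\qquad B:=C_0\frac{t'}{t}+C_1\frac{t'}{t-1}.
\]
Then the entries of $\mathrm{lcm}(1,\dots,j)^wN^j\Psi_j$ are algebraic integers, and the conjugates of the entries of $\Psi_j$ are $O((4N^2)^j)$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Put $\beta:=\eta/(\eta-1)$. Then $N\beta$ is an algebraic integer, the conjugates of $\beta$ have absolute value at most $N/4$, and
\[
B=\frac{vC_0}{1+z}+C_1\frac{d}{dz}\log\bigl(1+\beta((1+z)^v-1)\bigr).
\]
Hence $N^{j+1}$ is a denominator of the coefficient of $z^j$ in $B$. By nilpotency, $\Psi=\sum_{i=0}^w\Psi^{(i)}$, where $\Psi^{(0)}:=1$ and $\Psi^{(i+1)}:=-\int_0^z\Psi^{(i)}B\,dz$. The first assertion follows by induction on $i$.

If $|z|\leq1/(4N^2)$, then $|v\log(1+z)|\leq1/(2N)$, so $|(1+z)^v-1|\leq1/N$. Thus all conjugates of $B$, and hence of $\Psi$, are holomorphic on a neighborhood of this disc. Cauchy's estimate gives the second assertion.
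\end{proof}

We also need a property of the usual multiple polylogarithms
\[
\Li_{\Bbbk}(t):=\sum_{n_1>\cdots>n_m>0}\frac{t^{n_1}}{n_1^{k_1}\cdots n_m^{k_m}}.
\]
They are linearly independent over $\C$ (see \cite{MPH}). As iterated integrals of $dt/t$ and $dt/(1-t)$, they continue analytically along every path in $\C\setminus\{0,1\}$. They are holomorphic on $\C\setminus[1,\infty)$ and grow there at most like a power of $\log|t|$ as $t\to\infty$.

\begin{lemma}\label{singular}
A non-trivial linear combination $f$ of the $\Li_{\Bbbk}$ does not extend holomorphically from the unit disc to a neighborhood of $t=1$.
\end{lemma}

\begin{proof}
Otherwise, the jump of $f$ across $(1,\infty)$ vanishes near $1$, and hence everywhere by analytic continuation. Then $f$ is an entire function of logarithmic growth, so $f=f(0)=0$. This contradicts the linear independence.
\end{proof}

\subsection{Proof of Theorem \ref{short}}

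We may assume that $q^{1/d}>4$, since otherwise the bound exceeds $1$. In this proof, $g$ runs over the support of $c$.

\medskip
\noindent{\em Step 1: a monomial curve.}
Let $Q$ be the largest integer with $Q^d<q$. Then $Q\geq q^{1/d}/2$. By Dirichlet's theorem on simultaneous approximation, there is an integer $h$ with $1\leq h\leq Q^d$ such that every $hg/q$ is within $1/Q$ of an integer. Since $q\nmid hg$, there are integers $v_g$ with
\[
v_g\equiv hg\pmod q,\qquad0<|v_g|\leq2q^{1-1/d}<q/2.
\]
After changing the signs of $h$ and of all the $v_g$ if necessary, we may assume that some $v_g$ is positive. We put $N':=N/q$, fix a primitive $N'$-th root of unity $\zeta'$, and define
\[
t_g(x):=\zeta'^{\,g}x^{v_g},\qquad F_p(x):=\sum_gc(g)\Phi_p(t_g(x)).
\]
Let $S$ be the set of primitive $q$-th roots of unity. For $\xi\in S$, the number $\eta_{\xi}:=\zeta'\xi^h$ is a primitive $N$-th root of unity, and $t_g(\xi)=\eta_{\xi}^g$. We choose an automorphism of $\overline{\Q}$ which sends $\zeta$ to $\eta_{\xi}$, and we denote the image of $\alpha$ by $\alpha_{\xi}$. Then
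\begin{equation}\label{values}
F_p(\xi)\equiv\alpha_{\xi}\pmod p\qquad(\xi\in S,\ p\in\cP(\Phi,c,\alpha)).
\end{equation}
Let $E$ be a number field containing $\zeta$, the $\alpha_{\xi}$, and the zeros of all $t_g(x)-1$.

\medskip
\noindent{\em Step 2: for large $p$, the function $F_p$ is not constant modulo any $\fp\mid p$.}
Put $f:=\sum a_{\Bbbk}\Li_{\Bbbk}$ for the type (a) and $f:=\Li_k$ for the type (b). We claim that
\[
F^+(x):=\sum_{v_g>0}c(g)f(t_g(x))\in xE[\![x]\!]
\]
is non-zero. Choose $g_0$ such that $v:=v_{g_0}$ is maximal. The $v$-th power map sends the primitive $vN'$-th roots of unity onto the primitive $N'$-th roots of unity. Hence there is a primitive $vN'$-th root of unity $x_0$ with $t_{g_0}(x_0)=1$.

Suppose that $v_g>0$ and $t_g(x_0)=1$. Then $x_0^{v_gN'}=1$, so $v\mid v_g$ and therefore $v_g=v$. This gives $g\equiv g_0\pmod q$. It also gives $\zeta'^{\,g}=\zeta'^{\,g_0}$, so $g=g_0$. Consequently, all terms of $F^+$ with $g\neq g_0$ extend holomorphically to a neighborhood of $x_0$. The term with $g=g_0$ does not, by Lemma \ref{singular}. This proves the claim.

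Let $\gamma x^j$ be a non-zero term of $F^+$, and let $p>j$. For the type (a), $F_p$ is a Laurent polynomial whose coefficient of $x^j$ is $\gamma\bmod\fp$. For the type (b), we have $v_{-g}=-v_g$ and $t_{-g}=1/t_g$. By \eqref{inversion} and the parity of $c$, we get $F_p=2\sum_{v_g>0}c(g)\Phi_p(t_g)$, whose Taylor coefficient of $x^j$ is $-2\gamma\bmod\fp$. In both cases, this coefficient is non-zero for large $p$.

\medskip
\noindent{\em Step 3: application of Theorem $\ref{DE}$.}
We take the block diagonal matrix
\[
\Omega:=(0)\oplus\bigoplus_g\Bigl(C_0\frac{t_g'}{t_g}+C_1\frac{t_g'}{t_g-1}\Bigr).
\]
It has the form required in Section \ref{sec2}, its size is $\rho\leq2^{w+2}n$, and it has no pole in $S$. By Lemma \ref{height} and the prime number theorem, the condition (H) holds with $e_T=\mathrm{lcm}(1,\dots,T)^wN^T$ and $H=w+\log(4N^3)$.

Put $v_*:=\max_g|v_g|$ and
\[
\Pi(x):=\Bigl(x^{v_*}\prod_gx^{|v_g|}(t_g(x)-1)\Bigr)^p.
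\]
Let $\iota:=0$ for the type (a) and $\iota:=1$ for the type (b). Over $\mathcal O_E/\fp$, we define $Y_{\fp}$ to be the column vector whose first entry is $\Pi$ and whose $g$-th block is
\[
\Pi(x)\,(t_g(x)-1)^{-\iota p}\,\mathbf y_p(t_g(x)).
\]
Its entries are polynomials of degree at most $(2n+2)v_*p\leq\delta p$, where $\delta:=8nq^{1-1/d}$. Since $p$-th powers have derivative zero, \eqref{KZ} gives $\nabla Y_{\fp}=0$. There are row vectors $\mathbf r_{\xi}\in E^{\rho}$, independent of $\fp$, such that
\[
\mathbf r_{\xi}Y_{\fp}(x)=\Pi(x)\bigl(F_p(x)-\alpha_{\xi}\bigr).
\]
For large $p\in\cP(\Phi,c,\alpha)$, this polynomial is non-zero by Step 2 and vanishes at $\xi$ by \eqref{values}.

We have $|S|\geq q/2$ and $H+1+\log|S|\leq8w\log N$. Therefore Theorem \ref{DE} gives
\[
\dens\,\cP(\Phi,c,\alpha)\leq24\cdot16\cdot4^wn^2\cdot8nq^{1-1/d}\cdot8w\log N\cdot\frac2q.
\]
Since $w4^w\leq2\cdot5^w$, this is at most $10^5\,5^wn^3q^{-1/d}\log N$.\qed

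\section{Special values attached to Dirichlet characters}\label{sec4}

\subsection{Good characters}

From now on, $\omega(m)$ denotes the number of distinct prime factors of $m$. Let $\chi$ be a character modulo $N\geq3$, not necessarily primitive, and let $q$ be a prime which divides $N$ exactly once. We write $\chi=\chi_1\chi_2$, where $\chi_1$ is a character modulo $q$ and $\chi_2$ is a character modulo $N/q$. Let $m$, $m_1$, and $m_2$ be the orders of $\chi$, $\chi_1$, and $\chi_2$. We put
\[
n(\chi):=\frac{\varphi(N)}{m}\,2^{\omega(m)},\qquad
d(\chi,q):=\frac{q-1}{m_1}\gcd(m_1,m_2)\,2^{\omega(q-1)}.
\]
For a character $\psi$ of $G$ and $c\in\Q[G]$, we put $\psi(c):=\sum_gc(g)\psi(g)$. Then
\begin{equation}\label{Fourier}
c(g)=\frac1{\varphi(N)}\sum_{\psi}\psi(c)\overline{\psi}(g).
\end{equation}

\begin{lemma}\label{cchi}
There is an element $c_{\chi}\in\Z[G]$ with the following properties:
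\begin{enumerate}
\item $\psi(c_{\chi})\neq0$ if and only if $\psi$ is a Galois conjugate of $\chi$;
\item $c_{\chi}(-g)=\chi(-1)c_{\chi}(g)$ for all $g\in G$;
\item the support of $c_{\chi}$ has at most $n(\chi)$ elements and meets at most $d(\chi,q)$ residue classes modulo $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each prime $\ell\mid m$, we choose $g_{\ell}\in G$ such that $\chi(g_{\ell})$ has order $\ell$. If $\ell\mid m_2$, we can and do take $g_{\ell}\equiv1\pmod q$. Put
\[
c_{\chi}:=\Biggl(\sum_{g\in\ker\chi}[g]\Biggr)\prod_{\ell\mid m}\bigl([1]-[g_{\ell}]\bigr).
\]
A character $\psi$ kills the first factor unless $\psi=\chi^j$ for some $j$. The character $\chi^j$ kills the product if and only if $\gcd(j,m)>1$. This proves (1), and (2) follows from \eqref{Fourier}.

The support has at most $|\ker\chi|\,2^{\omega(m)}=n(\chi)$ elements. If $g\in\ker\chi$, then the order of $\chi_1(g)=\chi_2(g)^{-1}$ divides $\gcd(m_1,m_2)$. Hence $\ker\chi$ meets at most $(q-1)\gcd(m_1,m_2)/m_1$ classes modulo $q$. Finally, if $g_{\ell}\not\equiv1\pmod q$, then $\ell$ divides $m_1$ and hence $q-1$. This proves (3).
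\end{proof}

\begin{definition}\label{def good}
We call a character $\chi$ modulo $N\geq3$ {\em good} if some prime $q$ which divides $N$ exactly once satisfies
\[
10^5\,n(\chi)^3\,q^{-1/d(\chi,q)}\log N\leq\exp\bigl(-3(\log N)^{1/5}\bigr).
\]
\end{definition}

The Galois conjugates of a good character are good. For a family $\Phi$ as in Section \ref{sec3}, we let $\mathcal X(\Phi)$ be the set of all good characters modulo $N$ for the type (a), and the set of good characters with $\chi(-1)=(-1)^{k-1}$ for the type (b). Then
\[
I(\Phi):=\{c\in\Q[G]\mid\psi(c)=0\text{ for all }\psi\notin\mathcal X(\Phi)\}
\]
is an ideal of $\Q[G]$ of dimension $|\mathcal X(\Phi)|$.

\begin{proposition}\label{ideal}
Suppose that $w\leq W:=(\log N)^{1/5}$. For every non-zero $c\in I(\Phi)$ and every $\alpha\in\overline{\Q}$, we have $\dens\,\cP(\Phi,c,\alpha)\leq e^{-W}$.
\end{proposition}

\begin{proof}
Choose $\chi\in\mathcal X(\Phi)$ with $\chi(c)\neq0$, and take $q$ as in Definition \ref{def good}. By Lemma \ref{cchi} (1), $c_{\chi}$ lies in the simple factor of $\Q[G]$ which corresponds to $\chi$. Hence $c_{\chi}=c'c$ with $c'\in\Q[G]$. We extend each automorphism $\zeta\mapsto\zeta^g$ to an automorphism $\sigma_g$ of $\overline{\Q}$, and we put $\alpha':=\sum_gc'(g)\sigma_g(\alpha)$. Applying $\sum_gc'(g)\sigma_g$ to the defining congruence, we see that $\cP(\Phi,c,\alpha)$ is contained in $\cP(\Phi,c_{\chi},\alpha')$ up to finitely many primes. By Theorem \ref{short} and Lemma \ref{cchi}, the latter set has upper density at most $5^we^{-3W}\leq e^{-W}$.
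\end{proof}

\subsection{Almost all characters are good}

\begin{proposition}\label{almost all}
Let $\varepsilon>0$. The integers $N$ for which more than $\varepsilon\varphi(N)$ characters modulo $N$ are not good form a set of density zero.
\end{proposition}

Let $\lambda(N)$ be the exponent of $(\Z/N\Z)^{\times}$. We use the following known results.
\begin{itemize}
\item[(E1)] The primes $q$ with $\omega(q-1)>1.1\log\log q$ have density zero among the primes (Erd\H{o}s \cite{Er}).
\item[(E2)] The normal order of $\omega(\varphi(N))$ is $\frac12(\log\log N)^2$ (Erd\H{o}s and Pomerance \cite{EP}).
\item[(E3)] The normal order of $\log(N/\lambda(N))$ is $\log\log N\log\log\log N$ (Erd\H{o}s, Pomerance, and Schmutz \cite{EPS}).
\end{itemize}

\begin{proof}[Proof of Proposition $\ref{almost all}$]
Fix $\theta\in(0,1)$, let $X\to\infty$, and put $L:=\log\log X$. Let $\mathcal N$ be the set of $N\leq X$ whose largest prime factor $q=q(N)$ exceeds $X^{\theta}$. By Dickman's theorem, the proportion of $N\leq X$ outside $\mathcal N$ tends to a limit, and this limit tends to $0$ with $\theta$. It is therefore enough to show that, for all but $o(X)$ elements $N$ of $\mathcal N$, all but $o(\varphi(N))$ characters modulo $N$ are good.

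First, we claim that all but $o(X)$ elements of $\mathcal N$ satisfy
\begin{gather}
q^2\nmid N,\quad\omega(q-1)\leq1.1L,\quad\omega(\varphi(N))\leq L^2,\quad\log\frac{\varphi(N)}{\lambda(N)}\leq L^2,\label{typical}\\
\gcd(q-1,\lambda(N/q))\leq(\log X)^{0.01}.\label{gcd}
\end{gather}
The first condition in \eqref{typical} fails for $O(X^{1-\theta})$ integers. By (E1) and partial summation, the sum of $1/q$ over the primes $X^{\theta}<q\leq X$ with $\omega(q-1)>1.1L$ is $o(1)$. This gives the second condition. The other two follow from (E2) and (E3).

The logarithm of the left hand side of \eqref{gcd} is the sum of the von Mangoldt function $\Lambda(u)$ over the prime powers $u$ which divide both $q-1$ and $\lambda(N/q)$. For prime powers $u$, the Brun--Titchmarsh inequality gives
\[
\sum_{\substack{q\leq X\\ q\equiv1\ (u)}}\frac1q\ll\frac Lu,
\qquad\text{and}\qquad
\sum_{\substack{X^{\theta}<q\leq X\\ q\equiv1\ (u)}}\frac1q\ll_{\theta}\frac1u\quad\text{if }u\leq L^3,
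\]
where $q$ runs over primes. By the second estimate,
\[
\sum_{N\in\mathcal N}\ \sum_{u\leq L^3,\ u\mid q(N)-1}\Lambda(u)\ll_{\theta}X\log L.
\]
Hence the inner sum exceeds $0.01L$ for only $o(X)$ integers $N$. Next, if $u\mid\lambda(N/q)$, then either $u$ divides $N/q$, or $N/q$ has a prime factor congruent to $1$ modulo $u$. By the first estimate, the number of $N\in\mathcal N$ for which some $u>L^3$ divides both $q-1$ and $\lambda(N/q)$ is
\[
\ll X\sum_{u>L^3}\frac Lu\Bigl(\frac1u+\frac Lu\Bigr)\ll\frac XL.
\]
This proves the claim.

Now we fix $N\in\mathcal N$ satisfying \eqref{typical} and \eqref{gcd}. In a finite abelian group of exponent $M$, the elements whose order divides $M/u$, for a prime power $u\mid M$, form a subgroup of index at least $u$. Hence the average of $\log(M/\mathrm{ord}(y))$ over the elements $y$ of the group is at most
\[
\sum_{\ell\mid M}\frac{\log\ell}{\ell-1}\ll\log(\omega(M)+2),
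\]
where $\ell$ runs over primes. We apply this to the groups of characters modulo $N$ and modulo $q$. In both cases, the bound is $O(\log L)$ by \eqref{typical}. Thus all but $O(\varphi(N)L^{-1}\log L)$ characters $\chi$ modulo $N$ satisfy
\[
\frac{\lambda(N)}{m}\leq(\log X)^{0.01},\qquad\frac{q-1}{m_1}\leq(\log X)^{0.01}.
\]
For such $\chi$, we have $\log n(\chi)\leq3L^2$. Since $m_2\mid\lambda(N/q)$ and $1.1\log2<0.77$, we also have $d(\chi,q)\leq(\log X)^{0.79}$. Therefore
\[
10^5\,n(\chi)^3q^{-1/d(\chi,q)}\log N\leq\exp\bigl(O(L^2)-\theta(\log X)^{0.21}\bigr),
\]
which is smaller than $\exp(-3(\log X)^{1/5})$ for large $X$. Since $N\leq X$, the character $\chi$ is good.
\end{proof}

\subsection{Proofs of the main results}

The following lemma connects values at roots of unity with $L$-values.

\begin{lemma}\label{coefficients}
Let $\Phi$ be of type {\rm(a)} or {\rm(b)}. For every large prime $p$, there are integers $f_p(0),\dots,f_p(N-1)$ such that
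\[
\Phi_p(\zeta^g)\equiv\sum_{a=0}^{N-1}f_p(a)\zeta^{ag}\pmod p\qquad(g\in G)
\]
and such that, for every primitive character $\chi$ of conductor $N$,
\[
\Biggl(\sum_{a=0}^{N-1}\chi(a)f_p(a)\bmod p\Biggr)_p=
\begin{cases}
\sum_{\Bbbk}a_{\Bbbk}L_{\A}(\Bbbk,\chi)&\text{for the type {\rm(a)}},\\
-Z_{\A}(k,\chi)&\text{for the type {\rm(b)}}.
\end{cases}
\]
\end{lemma}

\begin{proof}
For the type (a), we take for $f_p(a)$ a lift of the sum of the coefficients of $t^j$ in $\Phi_p(t)$ over $j\equiv a\pmod N$.

For the type (b), let $B_n(x)$ be the Bernoulli polynomial and put
\[
b(x):=\frac{B_{p-k}(x)-B_{p-k}(0)}{p-k}.
\]
By the von Staudt--Clausen theorem, $b(x)\in\Z_{(p)}[x]$. We also have $b(x+1)-b(x)=x^{p-k-1}$. For $j\in\Z$, let $f_p(j)$ be an integer congruent to $N^{-k}b(j/N)$ modulo $p$. Modulo $p$, this function has period $p$, and $f_p(j+N)-f_p(j)$ is $j^{-k}$ for $0<j<p$ and $0$ for $j=0$. Hence, if $\eta^N=1$, we have
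\[
\Lf_{p,k}(\eta)\equiv\sum_{j=0}^{p-1}\bigl(f_p(j+N)-f_p(j)\bigr)\eta^j\equiv(\eta^p-1)\sum_{a=0}^{N-1}f_p(a)\eta^a\pmod p.
\]
This is the first assertion. The formula $B_{n,\chi}=N^{n-1}\sum_{a=1}^N\chi(a)B_n(a/N)$ (\cite[Proposition 4.1]{Wa2}) and the equality $\sum_a\chi(a)=0$ give
\[
B_{p-k,\chi}\equiv-k\sum_{a=0}^{N-1}\chi(a)f_p(a)\pmod p,
\]
which is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
By Proposition \ref{almost all}, only $o(X^2)$ primitive characters of conductor at most $X$ are not good. Let $\chi$ be primitive and good. We take $\Phi$ of type (b) in the case (1) and of type (a) in the case (2), with $w\leq W$. By Lemma \ref{coefficients}, after changing the sign of $\alpha$ in the case (1), we have to bound the density of the primes satisfying
\begin{equation}\label{hyp}
\sum_a\chi(a)f_p(a)\equiv\alpha\pmod p.
\end{equation}
For each conjugate $\psi$ of $\chi$, we choose an automorphism of $\overline{\Q}$ which sends $\chi$ to $\psi$, and we denote the image of $\alpha$ by $\alpha_{\psi}$. Then \eqref{hyp} implies $\sum_a\psi(a)f_p(a)\equiv\alpha_{\psi}$. Since $\psi$ is primitive, we have $\sum_g\overline{\psi}(g)\zeta^{ag}=\tau(\overline{\psi})\psi(a)$ for every integer $a$, where $\tau(\overline{\psi}):=\sum_g\overline{\psi}(g)\zeta^g$. By \eqref{Fourier} and Lemma \ref{cchi} (1), we obtain
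\[
\sum_gc_{\chi}(g)\Phi_p(\zeta^g)\equiv\frac1{\varphi(N)}\sum_{\psi}\psi(c_{\chi})\tau(\overline{\psi})\alpha_{\psi}\pmod p,
\]
where $\psi$ runs over the conjugates of $\chi$. The right hand side does not depend on $p$. Since $c_{\chi}$ is a non-zero element of $I(\Phi)$, Proposition \ref{ideal} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{dimension}$]
We take $\Phi_p=\Lf_{p,\Bbbk}$ for \eqref{dim1} and the family of type (b) for \eqref{dim2}. By Proposition \ref{ideal} with $\alpha=0$, the linear map
\[
\Q[G]\longrightarrow\A_{\Z[\zeta]},\qquad c\longmapsto\Bigl(\sum_gc(g)\Phi_p(\zeta^g)\Bigr)_p
\]
is injective on $I(\Phi)$. Hence its image has dimension at least $|\mathcal X(\Phi)|$, and the lower bounds follow from Proposition \ref{almost all}. The upper bound in \eqref{dim1} is trivial, and that in \eqref{dim2} follows from \eqref{inversion}.
\end{proof}

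\begin{proof}[Proof of Corollary $\ref{wieferich}$]
Let $\Phi$ be of type (b) with $k=1$. For odd $p$, the binomial theorem gives $(1-t)^p\equiv1-t^p-p\Lf_{p,1}(t)\pmod{p^2}$. For $c\in\Z[G]$, we put $u_c:=\prod_g(1-\zeta^g)^{c(g)}$. Then, for $p\nmid2N$,
\[
\frac{u_c^{\,p}}{\sigma_p(u_c)}\equiv1+p\sum_gc(g)\Phi_p(\zeta^g)\pmod{p^2}.
\]
Thus the Wieferich primes for $u_c$ are the elements of $\cP(\Phi,c,0)$, up to finitely many primes. If $c\in I(\Phi)\cap\Z[G]$ is non-zero, then Proposition \ref{ideal} gives the required bound for their density; in particular, $u_c\neq1$. Hence $U:=\{u_c\mid c\in I(\Phi)\cap\Z[G]\}$ is free abelian of rank $|\mathcal X(\Phi)|$, and Proposition \ref{almost all} completes the proof.
\end{proof}

\end{document}
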